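\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\<{\langle}
\def\>{\rangle}

\title{Hankel rank, degree bounds, and automorphisms of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse of an automorphism of degree $d$ of the free associative algebra
of rank $n$ is shown to have Hankel rank, hence degree, less than
$4n^{\lceil (n-1)(d-1)/2\rceil}$. For the Hankel rank and odd $d$, the exponent
is asymptotically optimal. The degree bound replaces one which has been stated
in the literature and is false. We also show that automorphisms can be
recognized in deterministic polynomial time over the rationals. Whether Gabber's
commutative bound $d^{n-1}$ holds for free algebras is left open.
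\end{abstract}

\maketitle

\section{Introduction}

\subsection{Functional inversion and degree bounds}

A polynomial map without constant term and with invertible linear part has a
formal inverse, which can be expanded as a sum over trees. The map is an
automorphism when the contributions of large trees cancel, and one would like to
know from which size on they do so.

For $n$ commuting variables, the answer is Gabber's inequality
\begin{equation}\label{eq:gabber}
\deg f^{-1}\le (\deg f)^{n-1}
\end{equation}
(see \cite{BCW}). There are analogues for Weyl algebras \cite{Bav}, refinements
for strongly nilpotent maps \cite{Joh}, and a similar question for free groups
\cite{LSV}.

\subsection{Free algebras}

Let $\K$ be any field and $A=\K\<x_1,\ldots,x_n\>$, with $n\ge2$. We identify an
endomorphism $\phi$ of $A$ with the tuple $f=(f_1,\ldots,f_n)$, where
$f_i=\phi(x_i)$. Its degree is the largest of the $\deg f_i$.

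Inequality \eqref{eq:gabber} does not carry over to $A$ by evaluation on
matrices. The leading form of the inverse may be an identity of $N\times N$
matrices, and the exponent $nN^2-1$ given by \eqref{eq:gabber} grows with $N$.

Yagzhev \cite{Yag} proved that it is decidable whether $\phi$ is an
automorphism. Dicks and Lewin \cite{DL} for $n=2$, and Schofield \cite{Sch} in
general, characterized automorphisms by the invertibility of a Jacobian matrix
over $A\otimes A^{\rm op}$. The only explicit degree bound in arbitrary rank of
which we are aware is stated in the arXiv version of \cite{Aug}
(Introduction and Theorem 7.5). It reads
\begin{equation}\label{eq:augat}
\deg f^{-1}\le \Big(3^n\prod_{i=1}^n i^3\Big)(\deg f-1)+1 .
\end{equation}
However, no bound linear in $\deg f$ can hold for $n\ge3$. The inverse of
\begin{equation}\label{eq:tri}
f=(x_1,\ x_2-x_1^d,\ \ldots,\ x_n-x_{n-1}^d)
\end{equation}
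is given by $g_1=x_1$ and $g_i=x_i+g_{i-1}^d$, so that $\deg g_n=d^{n-1}$.
The problem of finding an explicit bound was therefore still open.

\subsection{Results}

We shall bound a finer invariant than the degree. The {\it Hankel rank}
$\rho(g)$ of a series $g=\sum_w\<g,w\>w$ is the rank of the matrix
$(\<g,uv\>)_{u,v}$, indexed by pairs of words. It is also the least number of
states of a weighted automaton computing $g$. Set
\begin{equation}
a_k=1+n+\cdots+n^k,\qquad a_{-1}=0 .
\end{equation}

\begin{theorem}\label{th:main}
Let $f$ be an automorphism of $A$ of degree at most $d$, and let
$e=(n-1)(d-1)$. Each component $g$ of its inverse satisfies
\begin{equation}
1+\deg g\ \le\ \rho(g)\ \le\ a_{\lfloor e/2\rfloor}+a_{\lceil e/2\rceil}
\ <\ 4n^{\lceil e/2\rceil}.
\end{equation}
\end{theorem}

Let $R(n,d)$ be the largest Hankel rank occurring in Theorem \ref{th:main}.

\begin{theorem}\label{th:sharp}
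For every odd $d\ge3$,
\begin{equation}
\log R(n,d)\sim \frac{d-1}{2}\,n\log n\qquad (n\to\infty).
\end{equation}
\end{theorem}

Thus, the inverse may be exponentially large even when written as an automaton.
Its existence can nevertheless be tested quickly.

\begin{theorem}\label{th:algo}
Given $n$ and polynomials $f_1,\ldots,f_n\in\Q\<x_1,\ldots,x_n\>$, as lists of
words written in full with their coefficients, one can decide in deterministic
polynomial time whether $f$ is an automorphism.
\end{theorem}

The idea is to cut the inverse at all positions at once. The resulting tensor
is essentially its Hankel matrix. Up to a change of variables, which does not
affect the rank, it is also a row of the inverse Jacobian matrix, whose degree
can be bounded by linear algebra.

\section{Derivatives and Hankel matrices}

\subsection{The Jacobian matrix}

Let $A^e=A\otimes A^{\rm op}$, with product
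$(a\otimes b)(a'\otimes b')=aa'\otimes b'b$, graded by total degree. Define
linear maps $\partial_i:A\to A^e$ on words by
\begin{equation}
\partial_i w=\sum_{w=ux_iv}u\otimes v .
\end{equation}
The {\it Jacobian matrix} of $f$ is $J=(\partial_jf_i)_{i,j}$ \cite{DL}. Writing
$\phi^e=\phi\otimes\phi$, we have the chain rule
\begin{equation}\label{eq:chain}
\partial_j\phi(b)=\sum_{i=1}^n\phi^e(\partial_ib)\,J_{ij}.
\end{equation}
Indeed, for a word $b$, marking a letter $x_j$ in $\phi(b)$ amounts to marking
a letter $x_i$ in $b$, and then a letter $x_j$ in the corresponding factor $f_i$.

If $\phi$ is an automorphism and $g_k=\phi^{-1}(x_k)$, this gives
\begin{equation}\label{eq:M}
MJ=I,\qquad\text{where}\quad M_{ki}=\phi^e(\partial_ig_k).
\end{equation}

\subsection{Hankel matrices}

The rows of the Hankel matrix of $g$ are the left quotients
$u^{-1}g=\sum_v\<g,uv\>v$. Right quotients $gv^{-1}$ are defined symmetrically.
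The rows indexed by the words $ux_i$ form the coefficient matrix of
\begin{equation}\label{eq:hankel}
\partial_ig=\sum_{u,v}\<g,ux_iv\>\,u\otimes v .
\end{equation}
Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\K^n$.

\begin{lemma}\label{lem:hankel}
Let $g$ be a nonzero polynomial, and let $r$ be the rank of the tensor
\begin{equation}
\sum_{i=1}^n\epsilon_i\otimes\partial_ig\ \in\ (\K^n\otimes A)\otimes A .
\end{equation}
Then $1+\deg g\le\rho(g)\le 1+r$.
\end{lemma}

\begin{proof}
By \eqref{eq:hankel}, $r$ is the rank of the Hankel matrix deprived of the row
of the empty word, whence the second inequality. Let $w$ be a word of length
$\deg g$ occurring in $g$. If $u$ is a prefix of $w$, then $u^{-1}g$ has degree
exactly $\deg g-|u|$. These $1+\deg g$ rows have distinct degrees, so they are
linearly independent.
\end{proof}

\section{The degree of the inverse Jacobian matrix}

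\subsection{Polynomial matrices over a skew field}

Over a commutative ring, the next lemma would follow from Cramer's rule. We use
instead the classical row reduction of polynomial matrices (see, {\it e.g.},
\cite{For}).

\begin{lemma}\label{lem:rows}
Let $D$ be a skew field and $t$ a central indeterminate. Let $M$ and $J$ be
$n\times n$ matrices over $D[t]$ such that $MJ=I$. Suppose that the $i$th row of
$J$ has degree at most $e_i$, and set $E=e_1+\cdots+e_n$. Then
\begin{equation}
\deg M_{ki}\le E-e_i\qquad\text{for all $k$ and $i$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $M(0)J(0)=I$, the square matrix $J(0)$ is invertible over $D$. Hence no row
$J_i$ is zero, and $e_i\ge0$ for all $i$. We argue by induction on $E$. Let
$L_i\in D^n$ be the coefficient of $t^{e_i}$ in $J_i$.

Suppose first that the $L_i$ are left linearly independent, which is the case
if $E=0$. Then the row $\sum_iM_{ki}J_i$ has degree exactly
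$\max_i(\deg M_{ki}+e_i)$. It is a row of $I$, so that
$\deg M_{ki}\le 0\le E-e_i$.

Otherwise, take a nontrivial relation $\sum_ic_iL_i=0$. Among the indices with
$c_i\ne0$, choose $r$ such that $e_r$ is maximal, and normalize so that $c_r=1$.
Let $J'$ be obtained from $J$ by replacing its $r$th row with
\begin{equation}
J'_r=\sum_{c_i\ne0}c_i\,t^{e_r-e_i}J_i ,
\end{equation}
which has degree at most $e_r-1$. This row operation is invertible over $D[t]$.
Hence $M'J'=I$ for the matrix $M'$ determined by
\begin{equation}\label{eq:Mprime}
M_{kr}=M'_{kr},\qquad M_{ki}=M'_{ki}+M'_{kr}\,c_i\,t^{e_r-e_i}\quad(i\ne r),
\end{equation}
the last term being absent if $c_i=0$. By induction,
$\deg M'_{kr}\le E-e_r$, and $\deg M'_{ki}\le E-1-e_i$ for $i\neq r$.
The result follows from \eqref{eq:Mprime}.
\end{proof}

\subsection{Matrices over $A^e$}

The algebra $A^e$ is the monoid algebra of a product of two free monoids. It is
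therefore contained in the group algebra of a product of two free groups. This
group is orderable, so that $A^e$ embeds in a skew field $D$, by the
Malcev--Neumann theorem \cite[Section 2.4]{Cohn}. This embedding was used by
Harju and Karhum\"aki \cite{HK} for multitape automata.

\begin{proposition}\label{prop:deg}
Let $f$ have degree at most $d$. If $M$ is a matrix over $A^e$ such that $MJ=I$,
then its entries have degree at most $e=(n-1)(d-1)$.
\end{proposition}

\begin{proof}
Sending each homogeneous element $a$ of degree $k$ to $at^k$ defines a
degree-preserving embedding of rings $A^e\to D[t]$. Apply Lemma \ref{lem:rows}
with all $e_i=d-1$.
\end{proof}

This is optimal. For the map \eqref{eq:tri},
\begin{equation}
M_{n1}=\partial_{n-1}(x_{n-1}^d)\cdots\partial_2(x_2^d)\,\partial_1(x_1^d)
\end{equation}
has degree exactly $e$. Note that the proposition bounds the degree of
$\phi^e(\partial_ig_k)$. That of $\partial_ig_k$ may be much larger.

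\section{The Hankel rank of the inverse}

\subsection{The upper bound}

Take for example $n=3$ and $d=2$ in \eqref{eq:tri}, so that $e=2$ and
$g_3=x_3+(x_2+x_1^2)^2$. The left quotients of $g_3$ by $x_1,x_1^2,x_1^3,x_1^4$
are
\begin{equation}
x_1x_2+x_1^3,\qquad x_2+x_1^2,\qquad x_1,\qquad 1,
\end{equation}
and $\phi$ sends them to $x_1x_2$, $x_2$, $x_1$, $1$. They all land in the space
of polynomials of degree at most $e$, and this limits their number.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $g=g_k$. As $\phi$ is a linear bijection, \eqref{eq:M} shows that the tensor
of Lemma \ref{lem:hankel} has the same rank as
\begin{equation}
\Theta=\sum_{i=1}^n\epsilon_i\otimes M_{ki}.
\end{equation}
By Proposition \ref{prop:deg}, $\Theta$ is a linear combination of terms
$(\epsilon_i\otimes u)\otimes v$, where $u$ and $v$ are words with $|u|+|v|\le e$.

Let $p=\lfloor e/2\rfloor$, and split $\Theta$ into two parts.
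\begin{itemize}
\item In the terms with $|u|<p$, the left factors span a space of dimension at
most $na_{p-1}=a_p-1$.
\item In the other terms $|v|\le e-p$, and the right factors span a space of
dimension at most $a_{e-p}$.
\end{itemize}
Hence $\Theta$ has rank at most $a_p+a_{e-p}-1$, and Lemma \ref{lem:hankel}
gives the first two inequalities. The last one follows from $a_k<2n^k$.
\end{proof}

\subsection{The lower bound}

We use the palindrome polynomials, whose large Hankel rank goes back to Nisan
\cite{Nis}.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Write $d=2r+1$ and $n=m+k+1$, and name the variables $s_1,\ldots,s_m$,
$z_0,\ldots,z_k$. In the sums below, $u$ runs over words in the $s_j$, and
$\tilde u$ is the mirror image of $u$. Consider the automorphism of degree $d$
which fixes the $s_j$ and $z_0$, and sends $z_i$, for $i\ge 1$, to
\begin{equation}
z_i-\sum_{|u|=r}u\,z_{i-1}\,\tilde u .
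\end{equation}
Its inverse sends $z_i$ to $g_i$, where
\begin{equation}
g_0=z_0,\qquad g_i=z_i+\sum_{|u|=r}u\,g_{i-1}\,\tilde u .
\end{equation}
The terms of $g_k$ containing $z_0$ add up to $\sum_{|u|=rk}u\,z_0\,\tilde u$.
The rows $uz_0$ and the columns $\tilde u$ of its Hankel matrix, for $|u|=rk$,
thus form an identity matrix. Therefore
\begin{equation}
R(n,d)\ge m^{r(n-m-1)} .
\end{equation}
Taking $m=\lceil n/\log n\rceil$, we obtain
$\log R(n,d)\ge(1-o(1))\,rn\log n$. On the other hand, Theorem \ref{th:main}
gives $\log R(n,d)\le r(n-1)\log n+\log4$.
\end{proof}

\section{Recognizing automorphisms}

\subsection{The Jacobian criterion}

We shall need the following known theorem. The previous considerations give a
short proof of it, which we include. Its last step is a form of the fact that a
noncommutative rational function without poles is a polynomial \cite{KV}, which
is also used in \cite{Aug}.

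\begin{theorem}[Dicks--Lewin, Schofield]\label{th:jac}
The map $f$ is an automorphism if and only if $J$ has a left inverse over $A^e$.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{eq:M}. Suppose that $MJ=I$. Subtracting
constants from the $f_i$ changes neither $J$ nor the conclusion, so we may assume
that $f(0)=0$. The constant term of $J$ is the linear part of $f$, which is
therefore invertible. Hence $\phi$ extends to a continuous automorphism of the
algebra $\hat A$ of formal series, and $J$ is invertible over the completion of
$A^e$, with inverse $M$.

Let $B=\phi^{-1}(A)\subset\hat A$. It suffices to prove that $B\subset A$. Let
$b\in B$ be nonzero. The chain rule extends to series by continuity, and gives
\begin{equation}
\phi^e(\partial_ib)=\sum_j\partial_j\phi(b)\,M_{ji}\ \in\ A\otimes A .
\end{equation}
Thus $\partial_ib$ is a finite sum of tensors of elements of $B$. By
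\eqref{eq:hankel}, $b$ has finite Hankel rank, and its left and right quotients
belong to $B$. As $b$ was arbitrary, $B$ is stable under both kinds of quotients.

A series of finite Hankel rank has a minimal linear representation
\cite[Chapter 2]{BR}. That is, $\<b,w\>=\lambda\mu(w)\gamma$, where $\mu$ is a
morphism from words to square matrices, the $\lambda\mu(u)$ span the row vectors,
and the $\mu(v)\gamma$ span the column vectors. The entries of
\begin{equation}
G=\sum_w\mu(w)\,w=\Big(I-\sum_i\mu(x_i)x_i\Big)^{-1}
\end{equation}
are then linear combinations of the series $u^{-1}bv^{-1}$, and lie in $B$.
Applying $\phi$, we see that $I-\sum_i\mu(x_i)f_i$ is invertible over $A$.

Substitute for the variables a tuple $X$ of generic $N\times N$ matrices. The
determinant of $I-\sum_i\mu(x_i)\otimes f_i(X)$ is a unit of a polynomial ring
and has constant term $1$, so it equals $1$. The entries of the $f_i(X)$ are
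algebraically independent, since they have no constant term and their linear
parts are linearly independent. Hence, identically in $Y$,
\begin{equation}
\det\Big(I-\sum_i\mu(x_i)\otimes Y_i\Big)=1 .
\end{equation}
Given a nonempty word $w=x_{i_1}\cdots x_{i_N}$, take
$Y_i=t\sum_{k:\,i_k=i}E_{k,k+1}$, where the indices of the matrix units are read
modulo $N$. This yields $\det(I-t^N\mu(w))=1$, so that $\mu(w)$ is nilpotent.
By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously
triangularizable \cite[Section 2.1]{RR}. Thus $\mu(w)=0$ for all long enough
$w$, and $b$ is a polynomial.
\end{proof}

\subsection{A polynomial time algorithm}

Write $A^e$ as $A\otimes A$ by reversing the words of the second factor. A
{\it weighted two-tape automaton} is a finite directed graph whose edges are
labeled by scalar multiples of the $x_i\otimes1$ and the $1\otimes x_i$. It
computes the sum, over all paths from an initial to a final vertex, of the
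products of the labels. Arvind, Chatterjee and Mukhopadhyay \cite{ACM} proved
that, for a fixed number of tapes and rational weights, equivalence of weighted
multitape automata is decidable in deterministic polynomial time. In particular,
one can test in polynomial time whether a two-tape automaton computes $0$.

\begin{proof}[Proof of Theorem \ref{th:algo}]
Let $d$ be the degree of $f$, and $J_0$ the constant term of $J$. If $J_0$ is
singular, $f$ is not an automorphism. If it is invertible and $d=1$, then $f$ is
one. Assume now that $J_0$ is invertible and $d\ge2$, and write
\begin{equation}
J_0^{-1}J=I-H,\qquad H=H_1+\cdots+H_{d-1},
\end{equation}
where $H_l$ is homogeneous of degree $l$. Each occurrence of a letter in the input
contributes one term to $J$, so that $H$ can be computed in polynomial time.

Let $S=\sum_{k\ge0}H^k$, with homogeneous components $S_m$. By Theorem
\ref{th:jac}, $f$ is an automorphism if and only if $S$ is a polynomial matrix.
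We claim that this is equivalent to
\begin{equation}\label{eq:test}
S_{e+1}=S_{e+2}=\cdots=S_{e+d-1}=0 .
\end{equation}
If $S$ is polynomial, then $S=MJ_0$ has degree at most $e$, by Proposition
\ref{prop:deg}. Conversely, since
\begin{equation}
S_m=H_1S_{m-1}+\cdots+H_{d-1}S_{m-d+1}\qquad(m\ge1),
\end{equation}
the vanishing of $d-1$ consecutive components implies that of all the following
ones.

Build an automaton with vertices $(i,m)$, for $1\le i\le n$ and
$0\le m\le e+d-1$. For each term $c\,u\otimes v$ of $H_{ij}$ and each $m$ such
that $m+|u|+|v|\le e+d-1$, add a path from $(i,m)$ to $(j,m+|u|+|v|)$, with new
intermediate vertices, whose labels have product $c\,u\otimes v$. This automaton
has polynomial size. With initial vertex $(i,0)$ and final vertex $(j,m)$, it
computes the entry $(i,j)$ of $S_m$. Hence \eqref{eq:test} is decided by
$n^2(d-1)$ calls to the algorithm of \cite{ACM}.
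\end{proof}

\section{Miscellaneous remarks}

Let $\Delta(n,d)$ be the largest degree of the inverse of an automorphism of $A$
of degree at most $d$. We have shown that
\begin{equation}
d^{n-1}\le\Delta(n,d)<4n^{\lceil(n-1)(d-1)/2\rceil}.
\end{equation}
We have not been able to determine $\Delta(n,d)$, nor to decide whether it is
polynomial in $d$ for fixed $n\ge3$. We know of no automorphism violating
\eqref{eq:gabber}. By Theorem \ref{th:sharp}, a proof of \eqref{eq:gabber} for
free algebras cannot come from a better estimate of the Hankel rank in terms of
$n$ and $d$. It would be enough, instead, to bound the number of distinct degrees
among the left quotients.

\end{document}
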